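\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\bU}{\mathbb U}
\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\bR}{\mathbf R}
\newcommand{\bh}{\mathbf h}
\newcommand{\nt}{\nabla_{\theta}}
\newcommand{\nc}{\nabla_{\chi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
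\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Second-order theories of $p$-forms]{Second-order theories of $p$-forms
and gravity: a Lovelock--Horndeski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all generally covariant, gauge invariant Euler--Lagrange equations
of second order for a metric and any finite collection of abelian $p$-form gauge
fields, $p\geq1$, in every dimension and signature. Beyond Lovelock terms,
Chern--Simons terms and an arbitrary function of the field strengths, there is
only a finite-dimensional space of such theories. We give a basis of explicit
polynomial Lagrangians and a generating function that counts them. The same proof
classifies the Poincar\'e invariant theories on flat space, and shows that each
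of them can be coupled to gravity without raising the order of any field equation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The aim of this paper is to find every way in which abelian $p$-form gauge fields
can interact with one another and with a metric, subject to three requirements:
the field equations come from a Lagrangian, they are invariant under gauge
transformations and changes of coordinates, and they have order at most two. We
make no assumption on the shape of the Lagrangian.

For a metric alone the answer is Lovelock's theorem \cite{Lov}. Horndeski found
the answer in four dimensions for a metric with one scalar \cite{Hor74}, and for
a metric with one Maxwell field \cite{Hor76}. Scalar theories of this kind, now
called \emph{Galileons}, were later constructed in all dimensions
\cite{DDE09,DGSZ}. Forms of higher degree, such as the 2-form of string theory
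and the 3-form of eleven-dimensional supergravity, were taken up by Deffayet,
Deser and Esposito-Far\`ese \cite{DDE10}. They built families of flat examples,
outlined how to couple them to gravity, and carried this out in several cases.
Further constructions appear in \cite{CKRS} and in the work of Feng and L\"u
\cite{FL}, who leave the classification for general $p$ aside.

The known completeness results in arbitrary dimension concern a single form on
flat space. There are no vector Galileons \cite{DGMW}. For higher $p$, Deffayet,
Mukohyama and Sivanesan \cite{DMS} studied equations that contain \emph{only}
second derivatives of the potential, and bounded their number using Young
diagrams with two columns. With Garcia-Saenz \cite{DGMS} they then constructed
all such theories in dimensions up to eleven, by a method that extends to higher
dimensions. This is the closest earlier work. To our knowledge the general
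problem has remained open, where the equations may also depend on the
undifferentiated field strengths, several forms may be present, and the metric is
dynamical.

\medskip

We solve it in Theorem~\ref{thm:main}. Let the forms have degrees $p_i\geq1$, and
let $N(n,m)$ be the multiplicity of the Young diagram $(n,2^m)$ in the symmetric
algebra on $\bigoplus_i\Lambda^{p_i+1}$. In dimension $D$, every theory is a sum
of Lovelock terms, Chern--Simons terms, a function of the field strengths, and
polynomial Lagrangians given by the single formula \eqref{eq:L}. There are
exactly $N(n,m)$ independent Lagrangians of the last kind for each triple of
integers with
\[
 n\geq2,\qquad m\geq 0,\qquad n+m-1-D\leq 2l\leq n-3 .
\]
Those with $l\geq0$ give the classification on flat space. For instance, a 3-form
in eleven dimensions has eight such Lagrangians, and one of them survives when
the metric is flat.

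The proof bounds the number of theories from above and then attains the bound.
The leading part of a theory is a function on a Grassmannian. The variational
condition implies that its highest weight vectors are determined by ordinary
polynomials in a field strength in fewer dimensions. In the other direction we
turn each relevant polynomial into a covariant Lagrangian. Scalars are excluded
throughout, since the finiteness statement is false for them. We do not discuss
hyperbolicity or stability.

\smallskip
\noindent\textbf{Outline of paper.}\quad
Section~\ref{sec:background} states the problem and recalls what we need about
variational equations. It ends with a scalar calculation that is used later.

Section~\ref{sec:symbols} introduces the symbol of a theory, proves the upper
bound, and deals with equations that are affine in the second derivatives.

Section~\ref{sec:galileons} constructs the Lagrangians, checks the order of their
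equations and computes their symbols. The classification follows.
Appendix~\ref{app:count} computes the numbers $N(n,m)$ and compares the outcome
with the literature, and Appendix~\ref{app:notation} collects the notation.

\smallskip
\noindent\textbf{Convention.}\quad
Everything is local and smooth. We work on $V=\RR^D$, $D\geq2$, with basis
$e_\mu$, and write $\iota_\mu$ for contraction with $e_\mu$. We fix a diagonal
metric $\eta$ with entries $\pm1$; all metrics have its signature. Repeated
tensor indices are summed. The derivative of a function of $F$ in the direction
$X$ is written $\partial_F[X]$, and similarly for other variables.

\section{Background on variational equations}\label{sec:background}

\subsection{Second-order theories: definitions}

Fix finitely many degrees $p_i$ with $1\leq p_i\leq D-1$, and put
\[
 \bA=\bigoplus_i\Lambda^{p_i}V^*,\qquad
 \bF=\bigoplus_i\Lambda^{p_i+1}V^*,\qquad \bS=\Sym^2V^*.
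\]
The potentials form an $\bA$-valued field $A$ with field strength $F=dA$. In the
flat case the field $u=A$ takes values in $\bU=\bA$. In the covariant case
$u=(A,g)$ takes values in an open subset of $\bU=\bA\oplus\bS$, and we write
elements of $\bU$ as $a+h$.

A smooth $\bU^*$-valued function $E(u,\partial u,\partial^2u)$ is
\emph{variational} if its linearisation at every field is formally self-adjoint.
This is the Helmholtz condition. It holds exactly when $E$ is locally the
Euler--Lagrange expression of a Lagrangian, of any order \cite[\S5.4]{Olv93}.

\begin{definition}
A \emph{flat theory} is a variational $E$ for the field $A$ that is a function of
$(F,\partial F)$. It is \emph{Poincar\'e invariant} if it is invariant under
$SO(\eta)$. A \emph{covariant theory} is a variational $E$ for $(A,g)$ that is a
function of $(F,\partial F,g,\partial g,\partial^2g)$ and transforms as a tensor
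density under orientation-preserving changes of coordinates. In both cases $E$ is
to be defined for all $F\in\bF$.
\end{definition}

\begin{example}\label{ex:standard}
Three familiar kinds of Lagrangian give covariant theories.
\begin{enumerate}[(1)]
\item $\sqrt{|g|}\,K(g,F)$, where $K$ is a scalar built pointwise from $g$, $F$
and the orientation. Such $K$ correspond to smooth $SO(\eta)$-invariant functions
on $\bF$. This includes the cosmological constant.
\item The \emph{Chern--Simons terms}: linear combinations of the $D$-forms
$A^{i_0}\wedge F^{i_1}\wedge\dots\wedge F^{i_r}$.
\item The \emph{Lovelock terms} $L^{\mathrm{Lov}}_k$, for $1\leq k<D/2$. The
corresponding $E$ is nonzero and homogeneous of degree $k$ in the curvature
\cite{Lov}. The case $k=1$ is the Einstein--Hilbert term.
\end{enumerate}
\end{example}

The next lemma is known from the work of Anderson and Duchamp \cite{AD}; see also
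\cite{Gri}. We include the short proof.

\begin{lemma}\label{lem:poly}
A variational $E$ is polynomial in $\partial^2u$.
\end{lemma}

\begin{proof}
Write the linearisation as
$M+M^\mu\partial_\mu+M^{\mu\nu}\partial_\mu\partial_\nu$. Self-adjointness gives
$M^\mu+(M^\mu)^T=2\frac{d}{dx^\nu}M^{\mu\nu}$. The left side contains no third
derivatives of $u$. Taking $\partial^3u=\xi^3\otimes v$ and contracting with
$\xi_\mu$, we find that $M^{\mu\nu}\xi_\mu\xi_\nu$ has zero derivative in the
direction $\xi^2\otimes v$ of $\partial^2u$. So $E$ is affine in each such
direction. These directions contain a basis of $\Sym^2V^*\otimes\bU$, and a
function that is affine in each coordinate is a polynomial.
\end{proof}

The \emph{degree} of a theory is its degree in $\partial^2u$. If the degree is at
most $k$, we write $E_k$ for the homogeneous part of degree $k$. By evaluating a
covariant theory in normal coordinates, we see that it is a polynomial of degree
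at most $k$ in the curvature and $\nabla F$, with coefficients depending on
$(g,F)$. Hence $E_k$ \emph{does not depend on $\partial g$}, and it involves
$\partial^2u$ only through $\partial F$ and the linearised curvature.

\subsection{Vertices}

It is convenient to test a theory on exponentials, as in the transform method of
\cite{Olv83}. Let $\bar u$ be a background with constant field strength $F$ and
with $g=\eta$. For $\xi_1,\dots,\xi_r\in V^*$ and $u_0,\dots,u_r\in\bU$, the
\emph{vertex} with $r+1$ legs is
\[
 \frac{\partial^r}{\partial t_1\cdots\partial t_r}
 \Big\langle u_0,\,E\Big(\bar u+\sum_{j=1}^r t_ju_je^{\xi_j\cdot x}\Big)\Big\rangle
 \Big|_{t=0,\;x=0}.
\]
It is a polynomial in the $\xi_j$. We set $\xi_0=-\xi_1-\dots-\xi_r$.

\begin{lemma}\label{lem:vertex}
The vertex, and so each of its homogeneous parts in the $\xi_j$, is symmetric in
the $r+1$ pairs $(\xi_j,u_j)$.
\end{lemma}

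\begin{proof}
Symmetry in the pairs with $j\geq1$ is clear. Differentiate the linearisation of
$E$ with respect to $t_2,\dots,t_r$. Since $E$ depends on $A$ only through $F$,
the result has the form $e^{\zeta\cdot x}M(\partial)$, where $M$ has constant
coefficients and $\zeta=\xi_2+\dots+\xi_r$. This operator is self-adjoint, which
means that $M(\xi_1)=M(-\zeta-\xi_1)^T=M(\xi_0)^T$. That is the symmetry in the
pairs $0$ and $1$.
\end{proof}

\subsection{Example: a scalar Galileon}

The following case of the generalised Galileons of \cite{DGSZ} will show that our
Lagrangians are nontrivial. Let $\phi$ be a function of $k$ variables, with
derivatives $\phi_\mu$ and $\phi_{\mu\nu}$, and let $C^{\mu\nu}$ be the cofactor
matrix of its Hessian.

\begin{lemma}\label{lem:scalar}
For $s\geq0$, the Euler--Lagrange expression of
$\phi_1^s\,\phi_\mu\phi_\nu C^{\mu\nu}$ is
\[
 -(s+k)(s+k+1)\,\phi_1^s\det(\phi_{\mu\nu}).
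\]
\end{lemma}

\begin{proof}
Put $J=\phi_1^s\det(\phi_{\mu\nu})$. The identities $\partial_\nu C^{\mu\nu}=0$
and $\phi_{\rho\nu}C^{\mu\nu}=\delta^\mu_\rho\det$ give
\[
 \partial_\nu(\phi_1^s\phi_\mu C^{\mu\nu})=(s+k)J,\qquad
 \delta J=\partial_\nu(\phi_1^sC^{\mu\nu}\partial_\mu\delta\phi).
\]
By the first formula the Lagrangian equals $-(s+k)\phi J$ up to a divergence. By
both formulas, $\delta(\phi J)=(1+s+k)J\,\delta\phi$ up to a divergence.
\end{proof}

\section{Symbols}\label{sec:symbols}

\subsection{Admissible symbols}

\begin{definition}
Let $E$ be a flat or covariant theory of degree at most $k$, where $k\geq1$. Its
\emph{symbol} $\sigma(F;\xi_1,\dots,\xi_k;u_0,\dots,u_k)$ is the part of degree
$2k$ of its vertex with $k+1$ legs.
\end{definition}

Thus $\sigma$ is the polarisation of $\langle u_0,E_k\rangle$ at $g=\eta$,
evaluated on the tensors $\xi_j^2\otimes u_j$. It vanishes exactly when $E$ has
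degree less than $k$. In the covariant case this uses the transitivity of
$GL^+(V)$ on metrics.

For a subspace $U\subset V^*$, let $\bU_U\subset\bU$ be spanned by the pure gauge
vectors $\xi\wedge\lambda\in\bA$ and $\xi\odot\lambda\in\bS$ with $\xi\in U$.

\begin{lemma}\label{lem:grassmann}
The symbol is a quadratic form in $\pi=\xi_1\wedge\dots\wedge\xi_k$ and is
symmetric in $u_0,\dots,u_k$. It vanishes if some $u_j$ lies in $\bU_U$, where
$U$ is the span of the $\xi_j$.
\end{lemma}

\begin{proof}
The symbol is quadratic in each $\xi_j$, $j\geq1$, when the others are fixed. By
Lemma~\ref{lem:vertex} the same holds with $\xi_0,\xi_2,\dots,\xi_k$ as the
independent variables. So the substitution
$(\xi_1,\xi_2)\mapsto(\xi_1+(1-t)\xi_2,\,t\xi_2)$ multiplies $\sigma$ by $t^2$.
It follows that $\sigma$ is unchanged when a multiple of $\xi_2$ is added to
$\xi_1$, and likewise for any other pair. Hence $\sigma$ transforms by $\det^2$
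under $GL_k$. By the first fundamental theorem for $SL_k$ it is a quadratic form
in $\pi$.

Replacing $\xi_1$ by $\xi_0$, or permuting $\xi_1,\dots,\xi_k$, changes $\pi$ at
most by a sign. So Lemma~\ref{lem:vertex} gives the symmetry in the $u_j$.
Finally $\sigma$ vanishes when $u_1$ is pure gauge along $\xi_1$, since then
$\partial F$ and the linearised curvature vanish. If $\pi\neq0$, any nonzero
element of $U$ can be taken as $\xi_1$.
\end{proof}

We now write $\sigma(F;\pi;u_0,\dots,u_k)$, or $\sigma(F;\pi;u)$ when all the
$u_j$ equal $u$. The vertex with one more leg controls the dependence on $F$.

\begin{lemma}\label{lem:identities}
The symbol satisfies the following identities, where $u_j=a_j+h_j$ and $u=a+h$.
\begin{enumerate}[(a)]
\item For $\xi$ in the plane $U$ of $\pi$,
\[
 \partial_F[\xi\wedge a_0]\,\sigma(F;\pi;u_1,u_2,\dots,u_{k+1})
 =\partial_F[\xi\wedge a_1]\,\sigma(F;\pi;u_0,u_2,\dots,u_{k+1}).
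\]
\item Let $W\subset V^*$ have dimension $k+1$, and let
$0\neq\varpi\in\Lambda^{k+1}W$. For $\xi\in W$ define a symmetric bilinear form
on $W^*$ by
\[
 \gamma(\xi;v,v)=\partial_F[\xi\wedge a]\,\sigma(F;\iota_v\varpi;u).
\]
Then $\sum_\beta\gamma(\zeta_\beta;\zeta^\beta,v)=0$ for all $v$, where
$\zeta_\beta$ and $\zeta^\beta$ are dual bases of $W$ and $W^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the part of degree $2k+1$ of the vertex with legs $0,\dots,k+1$. Of the
$k+1$ exponentials inserted in $E$, exactly $k$ are differentiated twice, and the
other is differentiated once. So this part comes from the derivative of $E_k$
with respect to $\partial u$, and $E_k$ depends on $\partial u$ only through $F$.
By Lemma~\ref{lem:vertex} any leg $i$ can play the role of leg $0$. Hence
\[
 X_i=\sum_{j\neq i}\partial_F[\xi_j\wedge a_j]\,
 \sigma\big(F;\pi_{ij};(u_r)_{r\neq j}\big),
 \qquad \pi_{ij}=\bigwedge_{r\neq i,j}\xi_r,
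\]
is independent of $i$ whenever $\sum\xi_r=0$.

(a) Replace $(\xi_0,\xi_1)$ by $(\xi_0-t\xi,\xi_1+t\xi)$. Then $X_0$ has degree at
most two in $t$. So do the terms of $X_2$ with $j\geq3$, because
$(\xi_0-t\xi)\wedge(\xi_1+t\xi)$ is affine in $t$. The coefficients of $t^3$ in
the terms $j=0,1$ of $X_2$ must therefore cancel. This is (a) for
$\pi=\xi\wedge\xi_3\wedge\dots\wedge\xi_{k+1}$, which is the general case.

(b) Take all $u_r=u$, and choose the $\xi_r$ in $W$ with
$\xi_1\wedge\dots\wedge\xi_{k+1}=\varpi$. Define $v_i\in W^*$ by
$v_i(\xi_j)=\delta_{ij}-\frac1{k+2}$. Then $\pi_{ij}=\pm\iota_{v_i-v_j}\varpi$,
and $\sum_j\xi_j\otimes v_j$ is the identity of $W$. Let $\tau(v)$ be the sum in
(b). Since $\sum\xi_j=0$,
\[
 X_i=\sum_j\gamma(\xi_j;v_i-v_j,v_i-v_j)=-2\tau(v_i)+\sum_j\gamma(\xi_j;v_j,v_j).
\]
So $\tau(v_i)$ is independent of $i$. The $v_i$ span $W^*$ and sum to zero, and
therefore $\tau=0$.
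\end{proof}

\begin{definition}
A function $\sigma(F;\pi;u_0,\dots,u_k)$, smooth in $F$ and multilinear in
$u_j\in\bA\oplus\bS$, is an \emph{admissible symbol} if it satisfies the
conclusions of Lemmas~\ref{lem:grassmann} and~\ref{lem:identities}. We write
$\cS_{k,j}$ for the space of admissible symbols for which $\sigma(F;\pi;a+h)$ is
homogeneous of degree $j$ in $h$.
\end{definition}

Taking each $u_r$ in $\bA$ or in $\bS$ shows that the conditions respect this
grading. They do not involve $\eta$, so $GL(V)$ acts on $\cS_{k,j}$. The symbol
of a covariant theory is an $SO(\eta)$-invariant element of
$\bigoplus_j\cS_{k,j}$, and that of a flat theory lies in $\cS_{k,0}$.

\subsection{Highest weight vectors}

A polynomial in the components of some covariant tensors has \emph{weight}
$\lambda$ if the index $\mu$ occurs $\lambda_\mu$ times in each monomial. For
$\mu<\nu$, let $T_{\mu\nu}$ be the derivation of the tensor algebra that sends
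$dx^\mu$ to $dx^\nu$ and the other basis covectors to zero. On forms it is
$dx^\nu\wedge\iota_\mu$. A weight vector is a \emph{highest weight vector} if it
is unchanged when any $\exp(tT_{\mu\nu})$ is applied to all its arguments. We use
three classical facts, for which see \cite{GW}.
\begin{enumerate}[(R1)]
\item A finite-dimensional $GL(V)$-stable space of polynomials is a direct sum of
irreducibles. Each is generated by a highest weight vector, unique up to scale,
whose weight is a partition.
\item The irreducible of highest weight $\lambda$ has at most one
$SO(\eta)$-fixed vector up to scale. It has none unless
$\lambda_1,\dots,\lambda_D$ all have the same parity.
\item Among multilinear functions of covectors, the highest weight vectors of
weight $\lambda$ are spanned by products of determinants, one for each column of
$\lambda$. A column of height $r$ contributes the determinant of the first $r$
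components of $r$ of the arguments.
\end{enumerate}

\begin{definition}
Let $\cP(\lambda)$ be the space of highest weight vectors of weight $\lambda$
among the polynomials on $\bigoplus_i\Lambda^{p_i+1}(\RR^d)^*$. It is the same
for every $d$ not less than the length of $\lambda$. Put $N(n,m)=\dim\cP(n,2^m)$.
\end{definition}

Since all $p_i\geq1$, each occurrence of the index $1$ is accompanied by another
index. Hence
\begin{equation}\label{eq:small}
 N(n,m)=0\ \text{ if } n>2m .
\end{equation}
Together with (R1), this shows that the only nonzero value with $n\leq1$ is
$N(0,0)=1$.

There are no nonzero symbols with $k>D$, so suppose $k\leq D$. Put
$\pi_0=dx^1\wedge\dots\wedge dx^k$, let $U$ be its plane, and let $Q$ be the span
of the remaining $dx^\nu$. As in the Borel--Weil theorem, we study a highest
weight vector through its value at $\pi_0$.

\begin{proposition}\label{prop:reduction}
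Let $\sigma\in\cS_{k,j}$ be a nonzero polynomial highest weight vector. Then its
weight has the form $(s+2,2^{k-1},\mu)$ with $s\geq0$, and $s=0$ if $j\geq1$.
Given the weight, $\sigma$ is determined by the polynomial
\[
 f(a,h,B)=\sigma(B+dx^1\wedge a;\,\pi_0;\,a+h),
\]
where $a,h,B$ are tensors over $Q$. This polynomial has degree $s+k+1-j$ in $a$,
is a highest weight vector of weight $\mu$ for $GL(Q)$, and satisfies
\begin{equation}\label{eq:shear}
 f(a,h,B+\xi\wedge a)=f(a,h,B)\qquad(\xi\in Q).
\end{equation}
\end{proposition}

\begin{proof}
The group generated by the $\exp(tT_{\mu\nu})$ moves $U$ through a dense subset
of the Grassmannian. So $\sigma$ is determined by
$\sigma_0=\sigma(\,\cdot\,;\pi_0;\,\cdot\,)$. By Lemma~\ref{lem:grassmann} the
$u_r$ may be taken over $Q$. Write
\[
 F=B+\sum_{\alpha\leq k}dx^\alpha\wedge b_\alpha+F',
\]
where $B$ and the $b_\alpha$ are over $Q$, and each term of $F'$ has at least two
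factors from $U$. If $a_0\in\bU_U$, then the right side of
Lemma~\ref{lem:identities}(a) vanishes. So $\sigma_0$ does not depend on $F'$. As
a weight vector, it is homogeneous of some degree $s$ in the $b_\alpha$.

If $j\geq1$, take $u_1\in\bS$ in the same identity. The right side vanishes
again, so $s=0$. If $j=0$, consider
\[
 \partial_F[dx^{\alpha_1}\wedge c_1]\cdots\partial_F[dx^{\alpha_s}\wedge c_s]\,
 \sigma_0(F;a_0,\dots,a_k).
\]
The identity lets us exchange any $c_r$ with $a_0$, leaving the $\alpha$'s in
place. So the expression is symmetric in $c_1,\dots,c_s,a_0,\dots,a_k$. Since
derivatives commute, it is then symmetric in $\alpha_1,\dots,\alpha_s$ as well.
Thus under $GL(U)$ the polynomial $\sigma_0$ lies in a sum of copies of the $s$th
symmetric power, whose highest weight is $(s,0,\dots,0)$. As $\sigma_0$ is a
highest weight vector for $GL(U)$, it involves only $b_1$.

In both cases the weight is as stated, since $\pi_0$ contributes $(2^k)$. The
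symmetry just proved shows that $\sigma_0$ is recovered from $f$ by polarisation.
Only \eqref{eq:shear} remains to be proved.

Fix $\nu>k$, and apply Lemma~\ref{lem:identities}(b) with
$\varpi=\pi_0\wedge dx^\nu$ and $v=e_\nu$. For $\alpha\leq k$ we have
$\iota_{e_\nu+te_\alpha}\varpi=\pm\exp(-tT_{\alpha\nu})\pi_0$, while
$T_{\alpha\nu}u=0$. The invariance of $\sigma$ therefore gives
\[
 \sigma(F;\iota_{e_\nu+te_\alpha}\varpi;u)
 =\sigma_0(F+t\,dx^\nu\wedge\iota_\alpha F;u).
\]
We differentiate in $t$ at $0$, and then in $F$ along $dx^\alpha\wedge a$. With
$Z=\partial_F[dx^\nu\wedge a]\sigma_0$ the result is
\[
 2\gamma(dx^\alpha;e_\alpha,e_\nu)
 =Z+\partial_F^2[dx^\nu\wedge\iota_\alpha F,\;dx^\alpha\wedge a]\,\sigma_0 .
\]
Now put $F=B+dx^1\wedge a$. The last term vanishes for $\alpha>1$. For $\alpha=1$
it equals $sZ$, by Euler's identity in $b_1$. Also
$\gamma(dx^\nu;e_\nu,e_\nu)=Z$. So identity (b) reads $(2+k+s)Z=0$, which gives
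\eqref{eq:shear}.
\end{proof}

When $j=0$ we regard $f$ as a function of the form $B+dx^1\wedge a$ in $D-k+1$
dimensions. Then \eqref{eq:shear} is invariance under the $\exp(tT_{1\nu})$, and
so
\begin{equation}\label{eq:finP}
 f\in\cP(s+k+1,\mu).
\end{equation}

\begin{corollary}\label{cor:bound}
If $k\geq2$ or $j\geq1$, then $\cS_{k,j}$ is a finite-dimensional space of
polynomials. Its $SO(\eta)$-invariant part has dimension at most
\[
 \sum_{l\geq0}\ \sum_{m\leq D-k}N(k+1+2l,m)\quad(j=0),\qquad
 \sum_{m\leq D-k-j}N(k+1-j,m)\quad(j\geq1).
\]
\end{corollary}

\begin{proof}
In either case a highest weight has $\lambda_k=2$. So the parts of $\mu$ are at
most $2$, and $|\mu|\leq2D$. Every component of $a$, $h$ or $B$ carries an index
from $Q$, so $f$ has degree at most $2D$. By (R1), all polynomial elements of
$\cS_{k,j}$ then have degree at most $2D$ in $F$. The conditions defining
$\cS_{k,j}$ are homogeneous differential equations in $F$ with constant
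coefficients. So the homogeneous Taylor terms of a smooth solution, about any
point, are solutions too. Thus all its derivatives of order $2D+1$ vanish, and it
is a polynomial.

By (R2) it remains to count highest weight vectors with $s=2l$ and
$\mu=(2^{m'})$, where $m'\leq D-k$. For $j=0$ we use \eqref{eq:finP}.

Let $j\geq1$. Then $f$ involves only the span $Q'$ of the first $m'$ basis
covectors of $Q$, and it transforms by $\det^2$ under $GL(Q')$. Counting indices
gives $m:=m'-j\geq0$. The polarisation of $f$ in $h$ is determined by its values
on $\zeta_1^2,\dots,\zeta_j^2$ with the $\zeta_r\in Q'$ linearly independent.
Using $GL(Q')$ we can take them to be the last $j$ basis covectors of $Q'$. The
resulting polynomial in $(a,B)$ is a highest weight vector of weight $(2^m)$, has
degree $k+1-j$ in $a$, and satisfies \eqref{eq:shear}. So it lies in
$\cP(k+1-j,2^m)$, and it determines $f$.
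\end{proof}

\subsection{Theories of low degree}

The space $\cS_{1,0}$ is infinite-dimensional. It contains the symbol
$\sigma_K=-\partial_F[\xi\wedge a]^2K$ of the flat theory with Lagrangian $K(F)$,
for every smooth function $K$ on $\bF$.

\begin{proposition}\label{prop:degreeone}
Every $SO(\eta)$-invariant element of $\cS_{1,0}$ is $\sigma_K$ for a smooth
$SO(\eta)$-invariant $K$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a polynomial highest weight vector. By \eqref{eq:finP} its
polynomial $f$ is a highest weight vector on $\bF$ of the same weight
$(s+2,\mu)$. The polynomial attached to $\sigma_f$ is $-(s+2)(s+1)f$, so $\sigma$
is a multiple of $\sigma_f$. By (R1), every polynomial element of $\cS_{1,0}$ is
$\sigma_K$ for a polynomial $K$.

We pass to smooth functions by the Ehrenpreis--Malgrange theorem
\cite[\S7.6]{Hoe}. It says that a constant coefficient system $\Pi K=\sigma$ on a
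real vector space has a smooth solution whenever the smooth function $\sigma$
satisfies all constant coefficient relations among the rows of $\Pi$. Here
$\Pi K=\sigma_K$. By duality in each degree, the previous paragraph says that the
equations defining $\cS_{1,0}$ generate these relations. So every element of
$\cS_{1,0}$ is some $\sigma_K$.

If $\sigma_K=0$, then $K$ is affine in each coordinate of $\bF$. Such $K$
therefore form a $GL(V)$-stable subspace of the polynomials of degree at most
$\dim\bF$. Choose a stable complement, and require the Taylor polynomial of $K$
of that degree at $0$ to lie in it. This makes $K$ unique, so $K$ is invariant
when $\sigma_K$ is.
\end{proof}

\begin{proposition}\label{prop:degreezero}
A Poincar\'e invariant flat theory of degree zero comes from a Chern--Simons
term. A covariant theory of degree zero comes from a Chern--Simons term and a
cosmological constant.
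\end{proposition}

\begin{proof}
At $g=\eta$, Lemma~\ref{lem:vertex} with two legs gives
\begin{equation}\label{eq:skew}
 \partial_F[\xi\wedge a_1]\langle u_0,E\rangle
 =-\partial_F[\xi\wedge a_0]\langle u_1,E\rangle .
\end{equation}
Consider the flat case. The expression
$\partial_F[\xi\wedge a_2]\partial_F[\xi\wedge a_1]\langle a_0,E\rangle$ is skew
in $a_0,a_1$ and symmetric in $a_1,a_2$, so it is zero. Thus $E$ is a polynomial
in $F$, and we may assume that it is homogeneous of degree $r$. We have $r\geq1$,
since $\bA^*$ has no invariant vectors.

The vertex with $r+1$ legs is linear in each of $\xi_1,\dots,\xi_r$. The proof of
Lemma~\ref{lem:grassmann}, with $\det$ in place of $\det^2$, shows that it is
alternating in them and vanishes if some $a_j$ lies in $\bU_U$. Take each $a_j$
to be a product of covectors in one summand of $\bA$. The vertex is then a
multilinear function of covectors that vanishes whenever $\xi_1$ equals another
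argument. So it is alternating in all of them, and by invariance it is zero or a
multiple of the volume form. Hence $\langle A,E\rangle/(r+1)$, which is a
Lagrangian for $E$, is a Chern--Simons term.

In the covariant case, the flat case and covariance let us subtract a
Chern--Simons term so that the $\bA^*$-part of $E$ vanishes. By \eqref{eq:skew}
with $u_0\in\bS$, the rest is independent of $F$. It is therefore a multiple of
$\sqrt{|g|}\,g^{\mu\nu}$.
\end{proof}

\section{The covariant Galileons}\label{sec:galileons}

We now construct enough theories to attain the bounds of
Corollary~\ref{cor:bound}. We use double forms, written with two sets of odd
variables as in \cite{CKRS}. The device of cancelling third derivatives by
curvature terms comes from \cite{DDE09,DDE10,DGSZ}, and the use of totally
symmetric coefficients for several scalars from \cite{PS}.

\subsection{The Lagrangians}

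Let $\theta^\mu$ and $\chi^\mu$ be two copies of the basis $dx^\mu$, all
anticommuting with one another. A \emph{double form} is an element of the algebra
they generate, bigraded by the degrees in $\theta$ and $\chi$. For a form
$\omega$, let $\omega_{[r]}$ be the part of degree $r$ in $\theta$ of the double
form obtained by substituting $dx^\mu=\theta^\mu+\chi^\mu$. The trace is defined
by
\[
 \tr(\theta^{\mu_1}\chi^{\nu_1}\cdots\theta^{\mu_q}\chi^{\nu_q})
 =\det(g^{\mu_b\nu_c}).
\]
Put $\nt=\theta^\mu\nabla_\mu$ and $\nc=\chi^\mu\nabla_\mu$, using the
Levi-Civita connection. These are odd derivations, and we may integrate by parts
with them under the trace. The operators $\nt^2$, $\nc^2$ and $\nt\nc+\nc\nt$ are
curvature terms, and so have order zero. For $0\leq r\leq p_i$ define
\[
 H_{i,r}=\nt F^i_{[r]},\qquad (P_\rho)_{i,r}=(\iota_\rho F^i)_{[r]},\qquad
 \bR=-\tfrac12R_{\mu\nu\rho\sigma}\theta^\mu\chi^\rho\theta^\nu\chi^\sigma .
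\]
The sign of the curvature is such that $\bR$ linearises at a flat metric to
$\nt\nc\bh$, where $\bh=h_{\mu\nu}\theta^\mu\chi^\nu$. On flat space
$H_{i,r}=\nt\nc A^i_{[r]}$.

Let $\cG$ be the free supercommutative algebra on generators $y_{i,r}$ of
bidegree $(r,p_i-r)$ and $z_{i,r}$ of bidegree $(r,p_i+1-r)$, with both entries
nonnegative. The parity is that of the total degree. For $n\geq2$, let $\cG(n,m)$
be the part of bidegree $(m+1,m+1)$ that has degree $n-2$ in the $y$'s. For
$G\in\cG(n,m)$ put
\[
 f_G(F)=\text{the coefficient of }\theta^1\chi^1\cdots\theta^{m+1}\chi^{m+1}
 \text{ in }G(P_1,F).
\]
Here $G(P_1,F)$ means that we substitute $(P_1)_{i,r}$ for $y_{i,r}$ and
$F^i_{[r]}$ for $z_{i,r}$.

\begin{lemma}\label{lem:onto}
The map $G\mapsto f_G$ sends $\cG(n,m)$ onto $\cP(n,2^m)$.
\end{lemma}

\begin{proof}
The coefficient in question is a highest weight vector of weight $(2^{m+1})$, and
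$\iota_1$ commutes with every $T_{\mu\nu}$. So $f_G\in\cP(n,2^m)$.

Conversely, by (R1) and (R3) this space is spanned by the contractions of a
product of field strengths with two determinants of size $m+1$ and with $n-2$
copies of $e_1$. Such a contraction vanishes if one field strength receives two
of these copies of $e_1$. Otherwise it is a multiple of $f_G$ for a monomial $G$.
A factor $F^i$ with $r$ slots in the first determinant contributes $y_{i,r}$ to
$G$ if it receives a copy of $e_1$, and $z_{i,r}$ if it does not.
\end{proof}

Fix subspaces $\cG_0(n,m)\subset\cG(n,m)$ that map isomorphically onto
$\cP(n,2^m)$. They can be taken to be spanned by monomials.

\begin{construction}
A triple of integers $(n,m,l)$ is \emph{allowed} if $n\geq2$, $m\geq0$ and
$n+m-1-D\leq2l\leq n-3$. Let $Y_\rho=\partial_y[P_\rho]$ be the derivative in the
variables $y$ along $P_\rho$, and put $\Delta=g^{\rho\sigma}Y_\rho Y_\sigma$.
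Since $(P_\rho)_{i,r}$ has the parity of $y_{i,r}$, the $Y_\rho$ are even and
commute. For an allowed triple and $G\in\cG(n,m)$, define
\begin{equation}\label{eq:L}
 L_{G,l}=\sqrt{|g|}\;\tr\sum_{j\geq\max(0,-l)}
 \frac{\bR^j\,(\Delta^{j+l}G)(H,F)}{4^j\,j!\,(j+l)!}.
\end{equation}
The sum is finite. Each term has bidegree $(q,q)$, where $q=n+m-1-2l\leq D$.
\end{construction}

An allowed triple has $m\leq D-2$. By \eqref{eq:small}, only finitely many of
them have $N(n,m)\neq0$.

\subsection{The order of the field equations}

\begin{proposition}\label{prop:order}
The Euler--Lagrange expression of $L_{G,l}$ is a covariant theory.
\end{proposition}

\begin{proof}
The Lagrangian is gauge invariant and covariant, so only the order is in
question. Let $w=(a,h)$ be a compactly supported variation of an arbitrary field.
Call a quadratic expression in $w$ \emph{negligible} if, up to a divergence, each
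of its terms contains at most two derivatives of $w$ in total. The integrated
second variation is the quadratic form of the linearised field equations. If it
is negligible, then the linearisation has order at most two at every field, and
so the equations do as well.

\emph{Step 1: first variations.} We use $a$ also for the tuple $(a^i_{[r]})$. Let
dots denote sums of terms $Cw'$, $C\nt w'$ and $C\nc w'$, where $C$ depends on
the background and $w'$ is a tensor-valued double form that is algebraic in $w$.
We claim that $\delta F_{[r]}$ consists of such terms, and that
\begin{align*}
 \delta P_\rho&=\nabla_\rho a+\cdots,\\
 \delta H&=\nt\nc a+\tfrac12(\nabla^\rho\bh)P_\rho+\cdots,\\
 \delta\bR&=\nt\nc\bh+\cdots.
\end{align*}
Indeed $\delta F_{[r]}=\nt a_{[r-1]}+\nc a_{[r]}$, and
$\iota_\rho\,da=\nabla_\rho a-dx^\mu\wedge\nabla_\mu\iota_\rho a$. The metric
contributes $-\delta\Gamma^\rho_{\mu\nu}\theta^\mu\chi^\nu P_\rho$ to $\delta H$,
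where
$\delta\Gamma^\rho_{\mu\nu}=\frac12(\nabla_\mu h^\rho_\nu+\nabla_\nu h^\rho_\mu
-\nabla^\rho h_{\mu\nu})$. The last formula is the usual variation of the
curvature.

\emph{Step 2: negligible terms.} The second variations of $H$ and $\bR$ contain
at most two derivatives in total. So we need only consider products of two first
variations, one of which has the form $\nt\nc w_1$. Its product with $Cw_2$ is
negligible. So is its product with $C\nt w_2$ or $C\nc w_2$: we integrate by
parts, and use that $\nt\nt\nc$ and $\nc\nt\nc$ have order at most one. Its
product with $C\nt\nc w_2$ reduces to these cases by one more integration by
parts.

\emph{Step 3: the remaining terms.} Put $c_j=1/(4^jj!(j+l)!)$. Apart from a
common factor $2\sqrt{|g|}$, what is left is the trace of the sum of
\begin{align*}
 S_1&=\sum_j2(j+l)c_j\,\bR^j\,\Delta^{j+l-1}Y^\rho\,
      \partial_y[\nabla_\rho a]\,\partial_y[\nt\nc a]\,G,\\
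 S_2&=\sum_j\tfrac12c_j\,\bR^j\,(\nabla_\rho\bh)\,\Delta^{j+l}Y^\rho\,
      \partial_y[\nt\nc a]\,G,\\
 S_3&=\sum_j2j(j+l)c_j\,\bR^{j-1}(\nt\nc\bh)\,\Delta^{j+l-1}Y^\rho\,
      \partial_y[\nabla_\rho a]\,G,\\
 S_4&=\sum_j\tfrac12jc_j\,\bR^{j-1}(\nt\nc\bh)(\nabla_\rho\bh)\,
      \Delta^{j+l}Y^\rho G .
\end{align*}
The operators $\nt\nc$ and $\nabla_\rho$ are even. Three integrations by parts
show that, modulo negligible terms,
\[
 \tr\big(C^\rho\,(\nt\nc w_1)(\nabla_\rho w_2)\big)\equiv
 -\tr\big(C^\rho\,(\nabla_\rho w_1)(\nt\nc w_2)\big).
\]
So exchanging the two operators changes the sign. The exchange leaves $S_1$ and
$S_4$ as they are, and hence these are negligible. The first term of $S_3$ is
zero, and
\[
 2(j+1)(j+l+1)c_{j+1}=\tfrac12c_j .
\]
Thus the exchange turns $S_2$ into $S_3$, and $S_2+S_3$ is negligible too.
\end{proof}

\subsection{The classification}

To an allowed triple we attach the numbers
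\[
 j=\max(0,-l),\qquad s=2\max(0,l),\qquad k=n-1+j-s .
\]
Then $k\geq2$ and $q=k+m+j$. For fixed $k\geq2$, the allowed triples correspond
exactly to the terms $N(n,m)$ with $n\geq2$ in Corollary~\ref{cor:bound}.

\begin{proposition}\label{prop:independent}
The theory defined by $L_{G,l}$ has degree at most $k$, and its symbol lies in
$\cS_{k,j}$. For fixed $k$, these symbols are linearly independent as $(n,m,l)$
runs over the allowed triples and $G$ over a basis of $\cG_0(n,m)$.
\end{proposition}

\begin{proof}
The first term of \eqref{eq:L} has degree $k-1$ in $\partial^2u$, and the later
terms have lower degree. By Proposition~\ref{prop:order} we may set the third and
fourth derivatives of $u$ to zero in the Euler--Lagrange formula. The result has
degree at most $k$. Its part of degree $k$ is obtained from the part of degree
$k-1$ of the Lagrangian, using only derivatives with respect to $\partial u$ and
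$\partial^2u$. So up to a nonzero factor the symbol can be computed, by the same
recipe, from the Lagrangian
\[
 L'=\tr\big((\nt\nc\bh)^j\,(\Delta^{s/2}G)(\nt\nc A,F)\big)
\]
for fields $A$ and $h$ on $(V,\eta)$. In particular it has degree $j$ in $h$. The
recipe is linear and preserves weights.

The index $1$ occurs at most $s+2$ times in any monomial of $L'$, and the total
number of indices is $s+2q$. The component of weight $(s+2,2^{q-1})$ is, up to
sign,
\[
 L''=\text{the coefficient of }\theta^1\chi^1\cdots\theta^q\chi^q\text{ in }
 (\nt\nc\bh)^j\,(Y_1^sG)(\nt\nc A,F).
\]
Suppose that there is a nontrivial relation among the symbols. We may assume that
$j$ is the same in all its terms. Choose a triple that occurs with the largest
$s$, and take the component of weight $(s+2,2^{q-1})$. No other triple
contributes to it. So the symbol of $L''$ vanishes for some nonzero
$G\in\cG_0(n,m)$. We show that this forces $f_G=0$, which is a contradiction.

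Let $a$ and $B$ be constant forms over $dx^{k+1},\dots,dx^{k+m}$, and put
$h_*=\sum_{\nu=k+m+1}^{q}(dx^\nu)^2$. For a function $\phi(x^1,\dots,x^k)$
consider the fields
\[
 A=\bar A+\phi\,a,\qquad h=\phi\,h_*,\qquad\text{where } d\bar A=B.
\]
Nothing that enters $L''$ depends on the other coordinates. So the
Euler--Lagrange expression of $L''$, paired with $a+h_*$, is that of the
resulting Lagrangian for $\phi$. As double forms,
\[
 F=B+(\nt\phi+\nc\phi)\,a,\qquad \nt\nc A=(\nt\nc\phi)\,a,\qquad P_1=\phi_1a .
\]
Since $G$ is homogeneous in $y$, the double form defining $L''$ is a nonzero
multiple of
\[
 \phi_1^s\,(\nt\nc\phi)^{k-1}\,\bh_*^j\;G\big(a,\,B+(\nt\phi+\nc\phi)a\big).
\]
To reach bidegree $(k,k)$ in the first $k$ directions we must take the term of
$G$ that contains $\nt\phi\,\nc\phi$. The factor $\bh_*^j$ fills the last $j$
directions. What remains is the coefficient that defines $f_G$, with the
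directions $1,k+1,\dots,k+m$ in place of $1,\dots,m+1$. Hence
\[
 L''=c\,f_G(B+dx^1\wedge a)\;\phi_1^s\,\phi_\mu\phi_\nu C^{\mu\nu},\qquad c\neq0 .
\]
By Lemma~\ref{lem:scalar}, the value of the symbol at
$(B+dx^1\wedge a;\pi_0;a+h_*)$ is a nonzero multiple of $f_G(B+dx^1\wedge a)$.
Thus $f_G=0$.
\end{proof}

The two bounds now agree, and we obtain the classification.

\begin{theorem}\label{thm:main}
The covariant theories are exactly the Euler--Lagrange expressions of the
Lagrangians
\[
 \sqrt{|g|}\,K(g,F)+L^{\mathrm{CS}}+\sum_{1\leq k<D/2}\kappa_kL^{\mathrm{Lov}}_k
 +\sum_{(n,m,l)\ \mathrm{allowed}}L_{G_{n,m,l},\,l}\,,
\]
where $K$ and the Chern--Simons term $L^{\mathrm{CS}}$ are as in
Example~\ref{ex:standard}, $\kappa_k\in\RR$, and $G_{n,m,l}\in\cG_0(n,m)$. The
$\kappa_k$ and the $G_{n,m,l}$ are uniquely determined by the theory.

The Poincar\'e invariant flat theories are exactly those obtained by putting
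$g=\eta$ and keeping only $K$, $L^{\mathrm{CS}}$ and the terms with $l\geq0$.
Again the $G_{n,m,l}$ are unique.
\end{theorem}

\begin{proof}
These Lagrangians give covariant theories by Proposition~\ref{prop:order}.
Conversely, let $E$ be a covariant theory of degree $k\geq2$. In the bounds of
Corollary~\ref{cor:bound}, summed over $j$, the terms with $n\geq2$ count the
symbols in Proposition~\ref{prop:independent}. The only other nonzero term is
$N(0,0)$, which occurs for $j=k+1$ when $2k<D$. It is accounted for by the symbol
of $L^{\mathrm{Lov}}_k$. So these symbols together form a basis of the invariant
admissible symbols. Subtracting the appropriate combination lowers the degree of
$E$, and by induction we reach degree at most one.

For $k=1$, Corollary~\ref{cor:bound} shows that the part of the symbol with
$j\geq1$ is a multiple of the symbol of $L^{\mathrm{Lov}}_1$, and is zero if
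$D=2$. The part with $j=0$ is removed by Proposition~\ref{prop:degreeone}. What
is left has degree zero and is covered by Proposition~\ref{prop:degreezero}.

The theories defined by $K$ and $L^{\mathrm{CS}}$ have degree at most one, with
symbols in $\cS_{1,0}$. So uniqueness follows from the independence of the
symbols, by descending induction on $k$. The flat case is the same argument with
$j=0$ throughout.
\end{proof}

\begin{corollary}
Every Poincar\'e invariant flat theory is obtained from the equations for $A$ in
a covariant theory by putting $g=\eta$.\qed
\end{corollary}

\begin{corollary}
Let $D=4$. Write $F^i$ for the field strengths of the 1-forms, and $\Theta^b$ for
those of the 2-forms. Modulo the Lagrangians of Example~\ref{ex:standard}, a
basis of the covariant theories is given by $\sqrt{|g|}$ times
\begin{align*}
 &\epsilon^{\mu\nu\rho\sigma}\epsilon^{\alpha\beta\gamma\delta}
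   F^i_{\mu\nu}F^{i'}_{\alpha\beta}R_{\rho\sigma\gamma\delta}&&(i\leq i'),\\
 &\epsilon^{\mu\nu\rho\sigma}\epsilon^{\alpha\beta\gamma\delta}
   F^i_{\mu\nu}\,\nabla_\alpha F^{i'}_{\rho\sigma}\,\Theta^b_{\beta\gamma\delta}
   &&(i<i').
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{eq:small} the only relevant triples are $(2,1,-1)$ and $(3,2,0)$. The
space $\cP(2,2)$ has the basis $F^i_{12}F^{i'}_{12}$. An element of $\cP(3,2,2)$
has seven indices and at least three factors. So it is built from $\iota_1F^i$,
$\iota_1F^{i'}$ and $\iota_1\Theta^b$, and a basis is given by
$(F^i_{12}F^{i'}_{13}-F^i_{13}F^{i'}_{12})\Theta^b_{123}$. Up to sign these are
the polynomials $f_G$ for $G=z_{i,2}z_{i',0}$ and $G=z_{i,2}y_{i',1}z_{b,0}$. In
both cases \eqref{eq:L} has a single term. For the second we use the Bianchi
identity $H_{i',1}=-\nc F^{i'}_{[2]}$.
\end{proof}

For one Maxwell field this recovers Horndeski's coupling \cite{Hor76}.

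\appendix

\section{Counting the theories}\label{app:count}

\begin{proposition}
Put $\varepsilon_i=(-1)^{p_i}$ and
\[
 \Phi=\prod_i\ \prod_{r=0}^{p_i}
 \big(1-\varepsilon_i\,x\,t_1^rt_2^{p_i-r}\big)^{-\varepsilon_i}
 \prod_{r=0}^{p_i+1}\big(1+\varepsilon_i\,t_1^rt_2^{p_i+1-r}\big)^{\varepsilon_i}.
\]
For $n\geq2$, the number $N(n,m)$ is the coefficient of $x^nt_1^mt_2^m$ in
\[
 \frac{(1-t_2/t_1)\,\Phi}{(1+t_1/x)(1+t_2/x)},
\]
where the denominator is expanded in powers of $1/x$.
\end{proposition}

\begin{proof}
Evaluate the functor $\Sym(\bigoplus_i\Lambda^{p_i+1})$ on a superspace of
dimension $1|2$. Its character is
$\Phi=\sum_\lambda\dim\cP(\lambda)\,hs_\lambda(x\,|\,t_1,t_2)$, where the
$hs_\lambda$ are the hook Schur functions. By the results of Berele and Regev
\cite{BR}, $hs_\lambda=0$ unless $\lambda_2\leq2$, and in that case
\[
 hs_{(n,\mu)}=x^{n-2}(x+t_1)(x+t_2)\,s_{\mu'}(t_1,t_2)\qquad(n\geq2).
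\]
Here $\mu'$ is the transpose of $\mu$. The terms with $\lambda_1\leq1$ have
degree at most one in $x$ and so do not contribute. Finally, the coefficient of
$t_1^mt_2^m$ in $(1-t_2/t_1)s_{\mu'}$ is $1$ if $\mu'=(m,m)$, and $0$ otherwise.
\end{proof}

For a single $p$-form this is a calculation with binary forms. Let $V_r$ be the
irreducible $SL_2$-module of dimension $r+1$. Put
$M_{n,b}=\Sym^nV_p\otimes\Lambda^bV_{p+1}$ if $p$ is even, and
$M_{n,b}=\Lambda^nV_p\otimes\Sym^bV_{p+1}$ if $p$ is odd. Then $N(n,m)=0$ unless
$2m=pn+(p+1)b$ for an integer $b\geq0$, and in that case
\[
 N(n,m)=\sum_{r=0}^b(-1)^r\,[M_{n+r,\,b-r}:V_r].
\]
For $D\leq11$ we need $m\leq8$ when $n$ is even, and $m\leq9$ when $n$ is odd. In
this range, and for $p\leq4$, the nonzero values all equal $1$. They occur at the
following pairs $(n,m)$:
\[
\begin{array}{ll}
 p=1: & (2,1),\ (2,3),\ (2,5),\ (2,7);\\
 p=2: & (2,2),\ (2,5),\ (4,4),\ (4,7),\ (6,6),\ (8,8);\\
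 p=3: & (2,3),\ (2,5),\ (2,7),\ (4,6);\\
 p=4: & (2,4),\ (3,6),\ (4,8).
\end{array}
\]
The next table gives the resulting number of covariant theories beyond
Example~\ref{ex:standard}. The number of flat ones is shown in brackets when it
is nonzero.
\[
\begin{array}{c|cccccccc}
 D&4&5&6&7&8&9&10&11\\ \hline
 p=1&1&1&3&3&6&6&10&10\\
 p=2&0&1&1&3\,(1)&4\,(1)&7\,(2)&9\,(3)&13\,(5)\\
 p=3&0&0&1&1&3&4\,(1)&7\,(1)&8\,(1)\\
 p=4& &0&0&1&2\,(1)&3\,(1)&4\,(1)&6\,(2)
\end{array}
\]
The flat theories with $l=b=0$ are the five nonlinear Galileons of \cite{DGMS}.
The other three flat theories have equations that involve the undifferentiated
field strength. The first of them is the sextic 2-form theory in nine dimensions
with $G=z_0z_3(y_0y_2)^2$ and $l=1$.

\begin{example}
For a 3-form in eleven dimensions, the eight Lagrangians $L_{G,l}$ can be taken
to be those with
\[
\begin{array}{ll@{\qquad}ll}
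 G=z_0z_4, & l=-1,-2,-3; & G=z_0z_2z_4, & l=-1,-2;\\
 G=(z_0z_4)^2, & l=-1; & G=z_0z_4y_1y_2, & l=0,-1.
\end{array}
\]
To see that $f_G\neq0$, evaluate the four polynomials, in reading order, at
$dx^{1234}$, at $dx^{1234}+dx^{1256}+dx^{3456}$, at $dx^{1234}+dx^{5678}$, and at
$dx^{1234}+dx^{1567}$.
\end{example}

\begin{remark}
For one Maxwell field in five dimensions the table allows only one coupling,
which is quadratic in $F$. Equation (19) of \cite{DDE10} displays another
five-dimensional action, quartic in $F$ and linear in the Weyl tensor
$\mathsf W$. The two statements are compatible. Expanding shows that the
integrand there is a multiple of
$\omega^{\alpha\beta\mu\nu}\omega_{\alpha\beta}{}^{\rho\sigma}
\mathsf W_{\mu\nu\rho\sigma}$, where $\omega=F\wedge F$. In five dimensions
$\omega$ is dual to a vector, so this expression involves only traces of
$\mathsf W$ and vanishes identically.
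\end{remark}

\section{Table of notation}\label{app:notation}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lp{0.68\linewidth}}
Symbol & Description\\ \hline
$\bA$, $\bF$, $\bS$ & values of potentials, field strengths and metric variations\\
$\sigma(F;\pi;u)$ & symbol of a theory\\
$\cS_{k,j}$ & admissible symbols of degree $k$ with $j$ metric legs\\
$\cP(\lambda)$ & highest weight polynomials of weight $\lambda$ in the field strengths\\
$N(n,m)$ & dimension of $\cP(n,2^m)$\\
$H$, $P_\rho$, $\bR$ & double forms built from $\nabla F$, $\iota_\rho F$ and the curvature\\
$\cG(n,m)$, $f_G$ & polynomials in $y,z$, and their images in $\cP(n,2^m)$\\
$L_{G,l}$ & the covariant Galileon \eqref{eq:L}\\ \hline
\end{tabular}
\end{center}

\end{document}
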